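# The exact number of facets of a convex body with k-generated ball convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a convex body $C\subset\mathbb R^n$, let $\gamma(C)$ be the least $k$ such that every intersection of translates of $C$ is the $C$-ball convex hull of at most $k$ points. Lángi, Naszódi and Talata proved that $\gamma(C)\le k$ forces $C$ to be a polytope with at most $kn$ facets. We determine all triples $(n,k,m)$ for which some $n$-dimensional body has $\gamma(C)=k$ and exactly $m$ facets. This solves two of their problems. We also show that deciding whether $\gamma(C)\le k$ is coNP-hard for every $k\ge2$, and NP-hard as well for every $k\ge3$.

## 1. Introduction

Let $C\subset\mathbb R^n$ be a convex body. The *$C$-ball convex hull* of a set $A$ is the intersection of all translates of $C$ containing $A$, or $\mathbb R^n$ if there is no such translate. A set is *$C$-ball convex* if it equals its hull. Let $\gamma(C)\in\{2,3,\dots,\infty\}$ be the least $k$ such that every $C$-ball convex set is the hull of at most $k$ points. In the language of [LNT], $\gamma(C)\le k$ means that every $C$-ball convex set is *$k$-generated*, and hulls of two points are called *$C$-spindles*.

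### Previous results

Lángi, Naszódi and Talata proved the following.

* If $\gamma(C)\le k$, then $C$ is a polytope with at most $kn$ facets [LNT, Theorem 9].
* If $n\ge3$, $k\ge2$ and $C$ is a polytope with at most $n+k+1$ facets, then $\gamma(C)\le k$. This is best possible for $k\le n$ [LNT, Theorem 10].

Parallelotopes attain the bound $kn$ for $k=2$. Section 6 of [LNT] leaves three problems open.

1. Is the bound $kn$ attained for $k\ge3$? (Problem 6.6.)
2. What is the largest $m(n,k)$ such that every $n$-polytope with at most $m(n,k)$ facets has $\gamma\le k$? (Open for $k>n$.)
3. Characterize the polytopes with $\gamma\le k$, in particular for $k=2$. (Problem 6.7.)

Later work treats the generating subsets of a given ball convex body [JMR] and Carathéodory numbers [BK, B]. To our knowledge, the two results above have remained the best known on $\gamma$.

### New results

By the Upper Bound Theorem [M], the largest number of facets of an $n$-polytope with $v\ge n+1$ vertices is
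$$f_n(v)=\binom{v-\lceil n/2\rceil}{\lfloor n/2\rfloor}+\binom{v-\lfloor n/2\rfloor-1}{\lceil n/2\rceil-1}.$$
It is attained by the cyclic polytope, which is simplicial. Put
$$v_n(k)=\min\{v\ge n+1:\ f_n(v)\ge k\}.$$

**Theorem 1.** *Let $n\ge3$ and $k\ge3$. Every convex body $C\subset\mathbb R^n$ with $\gamma(C)=k$ is a polytope, and its number $m$ of facets satisfies*
$$k+v_n(k)\ \le\ m\ \le\ kn.$$
*Conversely, every integer $m$ in this interval occurs.*

The remaining cases are elementary. For $k=2$ the possible values are $n+1\le m\le 2n$, and an $m$-gon has $\gamma=\lceil m/2\rceil$.

In Theorem 1, polytopality and the inequality $m\le kn$ are from [LNT]. The lower bound improves the known bound $k+n+1$ for every $k\ge n+2$. The converse is new, and shows that there are no further restrictions. Since $k+v_n(k)$ increases with $k$, the theorem solves the second problem.

**Corollary.** *For all $n\ge3$ and $k\ge2$,*
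$$m(n,k)=k+v_n(k+1).$$
*In particular $m(3,k)=\lfloor 3k/2\rfloor+3$, and $m(n,k)=k+\Theta(k^{1/\lfloor n/2\rfloor})$ for fixed $n$.*

The next theorem weakens the hypothesis of [LNT, Theorem 9] and solves the first problem in a strong form.

**Theorem 2.** *Let $n,k\ge2$.*

*(a) If every intersection of at most $kn+1$ translates of a convex body $C\subset\mathbb R^n$ is the hull of at most $k$ points, then $C$ is a polytope with at most $kn$ facets and $\gamma(C)\le k$.*

*(b) There is a nonempty open set of $kn$-tuples of unit vectors, each of which is the tuple of facet normals of an $n$-polytope with $\gamma=k$.*

For even $n$, products of $2k$-gons already attain the bound $kn$. Part (b) covers odd $n$ too, and gives examples whose normals are in general position.

We do not give the classification requested in the third problem. We prove instead an obstruction to it.

**Theorem 3.** *Fix $k$. Given a polytope $C$ by its rational facet inequalities, with the dimension part of the input, deciding whether $\gamma(C)\le k$ is coNP-hard for $k\ge2$. It is also NP-hard for $k\ge3$.*

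Thus, unless NP = coNP, the property that every $C$-ball convex set is a spindle has no certificate checkable in polynomial time.

Standard facts about polytopes and convex bodies can be found in [G, S].

## 2. Reduction to facet normals

Write $h_A(u)=\max_{x\in A}\langle u,x\rangle$. A *normal system* is a finite set $U$ of nonzero vectors, no two on the same ray, that positively spans $\mathbb R^n$. Every normal system is the set of facet normals of a polytope, for instance of $\{x:\langle u,x\rangle\le|u|,\ u\in U\}$.

A *$U$-polytope* is a nonempty set of the form
$$K=\{x:\langle u,x\rangle\le b_u,\ u\in U\}.$$
These are compact $H$-convex sets in the sense of Boltyanski [BMS]. Call $K$ *full* if it is a simple $n$-polytope and each of the inequalities defines a facet.

For $Y\subseteq U$, let $\sigma_Y(K)$ be the least size of a set $A\subseteq K$ with $h_A(y)=h_K(y)$ for all $y\in Y$. Put
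$$g(U)=\max\{\sigma_U(K):K\text{ is a }U\text{-polytope}\}.$$

**Lemma 4.**

1. *The maximum defining $g(U)$ is attained by a full $U$-polytope.*
2. *$g(U)\ge |U|/n$.*
3. *If $U\subseteq U'$ are normal systems, then $g(U)\le g(U')$.*
4. *For $U_1\oplus U_2=(U_1\times\{0\})\cup(\{0\}\times U_2)$ we have $g(U_1\oplus U_2)=\max\{g(U_1),g(U_2)\}$.*

*Proof.* (1) Suppose $\sigma_U(P)\le k$ for all full $P$, and let $K$ be any $U$-polytope. For $\varepsilon>0$ consider the inequalities $\langle u,x\rangle\le h_K(u)+\varepsilon|u|$. If $x_u\in K$ attains $h_K(u)$, then $x_u+\varepsilon u/|u|$ satisfies the $u$-th inequality with equality and all the others strictly. So every inequality defines a facet, and a small generic change of the right-hand sides gives a full $U$-polytope.

We obtain uniformly bounded full $U$-polytopes whose right-hand sides tend to $h_K(u)$. In each, choose $k$ points meeting all facets. A subsequential limit gives $k$ points of $K$ attaining every $h_K(u)$.

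(2) A point lies on at most $n$ facets of a simple polytope.

(3) A $U$-polytope $K$ is also a $U'$-polytope, and $\sigma_U(K)\le\sigma_{U'}(K)$.

(4) The $(U_1\oplus U_2)$-polytopes are the products $K_1\times K_2$. A subset attains all the required support values exactly when both of its projections do. ∎

A *regular normal* of $C$ is an outer normal at a boundary point with a unique supporting hyperplane. The next lemma develops the method of [LNT, Lemmas 6.2–6.4]. The dilation argument is also used in [B].

**Lemma 5.** *Let $U$ be a normal system consisting of regular normals of a convex body $C$. Then some intersection of $|U|$ translates of $C$ is not the hull of fewer than $g(U)$ points. If $C$ is a polytope and $U$ is its set of facet normals, then $\gamma(C)=g(U)$.*

*Proof.* Take a full $U$-polytope $P$ with $\sigma_U(P)=g(U)$. Denote its facets by $F_u$, and put $s_u(x)=h_P(u)-\langle u,x\rangle$. By compactness there is $\delta>0$ such that, for every $x\in P$, the facets $F_u$ with $s_u(x)<\delta$ have a common point.

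Choose $x_u\in\operatorname{relint}F_u$ and a regular boundary point $p_u$ of $C$ with normal $u$. Put $C_u=x_u+\lambda(C-p_u)$. As $\lambda\to\infty$, the interiors of the sets $C_u$ increase and exhaust the half-space $\{s_u>0\}$. Fix $\lambda$ so large that, for every $u$, the interior of $C_u$ contains the compact set
$$\{x\in P:s_u(x)\ge\delta\}\cup\{x_{u'}:u'\ne u\}.$$
Then $K=\bigcap_u C_u$ lies in $P$ and contains every $x_u$.

Suppose $K$ is the $\lambda C$-ball convex hull of a finite set $A$. If $s_u\ge\delta$ on $A$, then $A\subset\operatorname{int}C_u$. A small translate of $C_u$ in direction $-u$ then contains $A$ but not $x_u$, which is impossible. So for every $u$, some $a\in A$ has $s_u(a)<\delta$.

Replace each $a\in A$ by a point of $P$ lying on all $F_u$ with $s_u(a)<\delta$. The new set meets every facet, so $|A|\ge g(U)$. Scaling by $1/\lambda$ proves the first assertion.

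Now let $C$ be a polytope with facet normals $U$. Whether a translate of $C$ contains a compact set $A$ depends only on the numbers $h_A(u)$, $u\in U$. A nonempty intersection $K$ of translates of $C$ is a $U$-polytope, so it is the hull of $\sigma_U(K)$ points. The sets $\emptyset$ and $\mathbb R^n$ need at most two points. Hence $\gamma(C)\le g(U)$. ∎

**Proof of Theorem 2(a).** Regular points are dense in $\partial C$, so $C$ is the intersection of its supporting half-spaces at regular points. Its regular normals therefore positively span $\mathbb R^n$. By Steinitz's theorem, at most $2n$ of them already do.

If there were more than $kn$ regular unit normals, we could choose a normal system $U$ consisting of exactly $kn+1$ of them. Then $g(U)>k$, and Lemma 5 would contradict the hypothesis. So $C$ is a polytope with at most $kn$ facets. Lemma 5, applied to all its facet normals, gives $\gamma(C)\le k$. ∎

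For a polytope $Q$, let $\rho(Q)$ be the least number of proper faces that together contain all vertices of $Q$. Polarity and Lemma 4(1) give
$$g(U)=\max\{\rho(Q):\ \operatorname{vert}Q=\{\lambda_uu:u\in U\},\ \lambda_u>0\},\tag{1}$$
and the maximum is attained by a simplicial polytope.

In particular, an $m$-gon has $\gamma=\lceil m/2\rceil$ and a simplex has $\gamma=2$. An $n$-dimensional product of $j$ simplices, $1\le j\le n$, has $n+j$ facets and $\gamma=2$. This proves the statements about $n=2$ and $k=2$ made after Theorem 1.

## 3. The lower bound on the number of facets

Let $n\ge3$. Stacking a vertex on a facet of a simplicial polytope adds $n-1\ge2$ facets. Hence
$$f_n(n+1)=n+1,\qquad f_n(v)-v\text{ is strictly increasing in }v.\tag{2}$$

By Lemma 5 and (1), the lower bound in Theorem 1 follows from the next statement.

**Proposition 6.** *Let $Q$ be a simplicial $n$-polytope, $n\ge3$, with $m$ vertices and $\rho(Q)=k\ge3$. Then $m-k\ge n+1$ and $f_n(m-k)\ge k$.*

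Let $G$ be the graph of $Q$, and identify faces with their vertex sets. We use three known facts.

**(F1)** The vertices in an open half-space induce a connected subgraph, if there are any. In particular, $G-F$ is connected for every proper face $F$.

**(F2)** (Klee [K].) The graph $G-S$ has at most two components if $|S|\le n$, and at most $f_n(|S|)$ components if $|S|\ge n+1$.

Fact (F2) follows from (F1). If $S$ lies in a hyperplane, then every vertex on the hyperplane has a neighbour off it, so there are at most two components. Otherwise, every vertex outside $S$ lies strictly beyond a facet of $\operatorname{conv}S$.

**(F3)** (Tutte–Berge formula [LP].) In a graph with $N$ vertices and matching number $\nu$, there is a set $S$ whose removal leaves exactly $|S|+N-2\nu$ components of odd order.

For planar graphs, Nishizeki and Baybars [NB] bound matching numbers by combining (F3) with a count of components. We do the same, but the exact result also requires faces larger than edges.

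**Lemma 7.** *Let $S$ be a set of $n+1$ vertices. Let $\ell_1,\ell_2\notin S$ be distinct vertices all of whose neighbours lie in $S$. Then two proper faces cover $S\cup\{\ell_1,\ell_2\}$.*

*Proof.* Every vertex has at least $n$ neighbours. We first find a neighbour $a$ of $\ell_2$ such that $\ell_1$ is adjacent to all of $S\setminus\{a\}$. If $\ell_1$ is adjacent to all of $S$, any neighbour of $\ell_2$ will do. Otherwise let $a$ be the unique non-neighbour of $\ell_1$ in $S$. It is adjacent to $\ell_2$, since otherwise $G-(S\setminus\{a\})$ would have at least three components.

The edge $\ell_2a$ lies in at least $n-1$ triangular faces. Hence there is $y\in S\setminus\{a\}$ such that $\{\ell_2,a,y'\}$ is a face for every $y'\in S\setminus\{a,y\}$.

The edge $\ell_1y$ is the intersection of the facets containing it, so one of them avoids $a$. That facet is $\{\ell_1\}\cup(S\setminus\{a,y'\})$ for some $y'\in S\setminus\{a,y\}$. Together with $\{\ell_2,a,y'\}$ it gives the cover. ∎

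**Lemma 8.** *A simplicial $n$-polytope with $2n+3$ vertices, $n\ge3$, has $\rho\le n+1$.*

*Proof.* Take a triangular face $T$. If $G-T$ has a perfect matching, we are done. Otherwise (F3), applied to $G-T$, gives a set $S\supseteq T$ of some size $s$ such that $G-S$ has at least $s-1$ odd components. Counting vertices gives $s\le n+2$. Fact (F1) excludes $s=3$, and (F2) excludes $4\le s\le n$.

*Case $s=n+1$.* The graph $G-S$ has $n+2$ vertices and at least $n$ odd components. So it has two isolated vertices $\ell_1,\ell_2$. By (F2) it has at most $n+1$ components, so it also has an edge. Cover $S\cup\{\ell_1,\ell_2\}$ by two faces using Lemma 7. The other $n$ vertices can be covered by $n-1$ faces, one of which is that edge.

*Case $s=n+2$.* The other $n+1$ vertices form an independent set $I$. For nonempty $A\subseteq S$, let $N(A)$ be its set of neighbours in $I$. The graph $G-(S\setminus A)$ has at least $|I\setminus N(A)|+1$ components. By (F2),
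$$|N(A)|\ge1\ \text{ if }|A|=1,\qquad |N(A)|\ge n\ge3\ \text{ if }|A|=2.$$
If $|A|\ge3$, then $N(A)=I$, because all degrees are at least $n$.

Choose $y\in S$ with $|N(y)|$ minimal, a vertex $\ell\in N(y)$, and a triangular face $\{\ell,y,y'\}$. Hall's condition for matching $S\setminus\{y,y'\}$ to $I\setminus\{\ell\}$ can fail only at a single vertex $z$ with $N(z)=\{\ell\}$. In that event minimality gives $N(y)=\{\ell\}$, contradicting $|N(\{y,z\})|\ge3$. So the triangle and $n$ edges cover all vertices. ∎

**Proof of Proposition 6.** Put $v=m-k$.

We first show $v\ge n+1$. This is the content of [LNT, Theorem 10(2)], and we include a short proof. Suppose $v\le n$, so that $r:=m-n\le k$. For a facet $F$, the graph $G-F$ is connected and has $r$ vertices. One of the following cases occurs.

* If $r\le2$, then $\rho(Q)\le2$.
* If $G-F$ has two disjoint edges, then $\rho(Q)\le1+(r-2)$.
* If $G-F$ is a star with centre $c$ and $r\ge3$, then Lemma 7 with $S=F\cup\{c\}$ gives $\rho(Q)\le2+(r-3)$.
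* If $G-F$ is a 3-cycle, then it bounds a face, and $\rho(Q)\le2$. Indeed, the subcomplex induced on its vertices is a deformation retract of the contractible space $\partial Q\setminus\operatorname{conv}F$.

Each case contradicts $\rho(Q)=k\ge\max\{3,r\}$.

Now let $\nu$ be the matching number of $G$. A maximum matching and the unmatched vertices form a cover by $m-\nu$ faces, so $\nu\le v$. Take $S$ as in (F3). Let $s=|S|$, and let $c$ be the number of odd components of $G-S$. From $s+c\le m$ we get $s\le\nu\le v$. Moreover,
$$k-v=m-2v\le m-2\nu=c-s.$$

If $s\ge n+1$, then (F2) and (2) give $c-s\le f_n(s)-s\le f_n(v)-v$, so $k\le f_n(v)$.

If $s\le n$, then (F2) and the connectedness of $G$ give $c-s\le1$, so $k\le v+1$. For $v\ge n+2$ this implies $k\le f_n(v)$ by (2). For $v=n+1$, the equality $k=v+1$ would mean $m=2n+3$ and $\rho(Q)=n+2$, contrary to Lemma 8. So again $k\le f_n(v)$. ∎

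## 4. Polytopes with kn facets

We look for normals whose faces must meet however the facet hyperplanes are translated. This is analogous to unavoidable edges in triangulations of planar point sets.

**Lemma 9.** *Let $B\subseteq U$ be a basis of $\mathbb R^n$ in which every $u\in U$ has at most one positive coordinate. Then every $U$-polytope $K$ contains a point attaining $h_K(b)$ for all $b\in B$.*

*Proof.* Define $x$ by $\langle b,x\rangle=h_K(b)$ for $b\in B$. For $u\in U$, write
$$u+\sum_{b\in B}c_bb=c\,b_0,\qquad b_0\in B,\quad c,c_b\ge0.$$
Sublinearity of $h_K$ gives
$$\langle u,x\rangle=c\,h_K(b_0)-\sum_b c_bh_K(b)\le h_K(u).$$
Thus $x\in K$. ∎

Say that a basis *repels* a vector if at least $n-1$ coordinates of the vector in that basis are negative. This is an open condition.

**Proof of Theorem 2(b).** For $n=2$, take $2k$-gons. Let $n\ge3$. We construct $k$ bases whose union $U$ positively spans $\mathbb R^n$, such that each basis repels all vectors of the other bases. The $kn$ vectors then lie on distinct rays. Lemma 9 gives $g(U)\le k$, and Lemma 4(2) gives equality. All these conditions survive small perturbations, so Lemma 5 completes the proof.

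*The first two bases.* Write vectors as $(\xi,\zeta,y)\in\mathbb R\times\mathbb R\times\mathbb R^{n-2}$. Let $y_1,\dots,y_{n-1}\in\mathbb R^{n-2}$ be unit vectors with
$$\sum_jy_j=0,\qquad\langle y_i,y_j\rangle=-\frac1{n-2}\quad(i\ne j).$$
Put
$$a^\pm=(1,\pm1,0),\qquad w_j^\pm=(-1,\pm\tfrac12,y_j),\qquad B^\pm=\{a^\pm,w_1^\pm,\dots,w_{n-1}^\pm\}.$$
Each $B^\pm$ is a basis, with coordinate functionals
$$\alpha^\pm=\frac{\xi\pm2\zeta}{3},\qquad \beta_j^\pm=\frac{\frac23(\pm\zeta-\xi)+(n-2)\langle y,y_j\rangle}{n-1}.$$
At $a^\mp$, all the $\beta_j^\pm$ are negative. At $w_i^\mp$, the functional $\alpha^\pm$ and all $\beta_j^\pm$ with $j\ne i$ are negative. So each of the two bases repels the vectors of the other. Their union positively spans $\mathbb R^n$, because
$$(n-1)(a^++a^-)+\sum_j(w_j^++w_j^-)=0.$$

*Points on a parabola.* Fix a set $T\subset(\frac12,1)$ of $k-2$ numbers. For a small $\eta>0$, put
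$$p_s=(1,\ s,\ \eta(s^2-1)y_1),\qquad -1\le s\le1.$$
Then $p_{\pm1}=a^\pm$. If $\eta$ is small enough, then $\beta_j^\pm(p_t)<0$ for all $j$ and all $t\in T$.

For $t\in T$ define the linear map
$$L_t(\xi,\zeta,y)=y-\eta\big(2t\zeta-(t^2+1)\xi\big)y_1.$$
It satisfies $L_t(p_s)=\eta(s-t)^2y_1$. Define $n$ linear functionals by
$$\psi_{t,0}=3\eta(t\xi-\zeta),\qquad\psi_{t,1}=\langle L_t,y_1\rangle-\psi_{t,0},\qquad\psi_{t,j}=\langle L_t,y_j\rangle\quad(2\le j\le n-1).$$
Their sum is zero, and their common kernel is the line $\mathbb Rp_t$. For $s\in[-1,1]\setminus\{t\}$,
$$\psi_{t,0}(p_s)=3\eta(t-s),\qquad\psi_{t,1}(p_s)=\eta(s-t)(3+s-t),\qquad\psi_{t,j}(p_s)<0\quad(j\ge2).$$
The first two values have opposite signs, so $n-1$ of the $n$ values are negative.

At $w_i^\pm$ we have $\psi_{t,0}=3\eta(-t\mp\frac12)<0$. Also $\psi_{t,j}(w_i^\pm)\to\langle y_i,y_j\rangle$ as $\eta\to0$, for each $j\ge1$. Fix $\eta$ so small that, in addition, $\psi_{t,j}(w_i^\pm)<0$ whenever $j\ne i$. Again $n-1$ values are negative.

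*The other $k-2$ bases.* The map $(\psi_{t,0},\dots,\psi_{t,n-1})$ sends the hyperplane $\{\xi=0\}$ isomorphically onto the space of $n$-tuples with sum zero. So there are vectors $r_{t,0},\dots,r_{t,n-1}$ in that hyperplane with $\psi_{t,j}(r_{t,i})=\delta_{ij}-1/n$. For $\varepsilon>0$ put
$$b_{t,i}=p_t+\varepsilon r_{t,i},\qquad\varphi_{t,j}=\psi_{t,j}+\varepsilon\xi/n.$$
Then $\varphi_{t,j}(b_{t,i})=\varepsilon\delta_{ij}$. Hence $B_t=\{b_{t,0},\dots,b_{t,n-1}\}$ is a basis with coordinate functionals $\varphi_{t,j}/\varepsilon$.

As $\varepsilon\to0$, we have $b_{t,i}\to p_t$ and $\varphi_{t,j}\to\psi_{t,j}$. For small $\varepsilon$, the finitely many strict inequalities at $a^\pm$, $w_i^\pm$ and $p_s$ ($s\in T$) therefore persist. The bases $B^+$, $B^-$ and $B_t$ ($t\in T$) have the required property. ∎

## 5. Every value in the interval occurs

Fix $k\ge3$. Call $m$ *realizable in dimension $n$* if some normal system in $\mathbb R^n$ with $m$ vectors has $g=k$. By Lemma 4(3), if $U\subseteq U'$, $g(U)\ge k$ and $g(U')\le k$, then every integer between $|U|$ and $|U'|$ is realizable.

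**Lemma 10.** *Every $m$ with $2k+1\le m\le3k$ is realizable in dimension $3$.*

*Proof.* Take the system $U$ of Section 4 with $n=3$, $y_1=1$ and $y_2=-1$. Let $W$ be the union of the $k$ pairs
$$\{a^+,w_1^+\},\qquad\{a^-,w_1^-\},\qquad\{b_{t,0},b_{t,1}\}\quad(t\in T).$$
By the signs computed above, each of the functionals $\beta_2^+$, $\beta_2^-$, $\varphi_{t,2}$ vanishes on its own pair and is negative on the rest of $W$. Their sum is negative on all of $W$. We may therefore rescale the vectors of $W$ by positive factors so that they lie in an affine plane $\Pi\not\ni0$. Each pair then spans an edge of $\operatorname{conv}W$, which is consequently a $2k$-gon.

Before rescaling,
$$-w_2^+=\tfrac12(w_1^++w_1^-)+\tfrac34a^++\tfrac54a^-.$$
So $U_0=W\cup\{w_2^+\}$ is a normal system. Consider the pyramid over the $2k$-gon with apex $w_2^+$, and move one base vertex $q$ slightly outward along its ray. All $2k+1$ points remain vertices, and $\Pi$ now strictly separates $q$ from the apex.

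Any three of the other $2k-1$ base vertices affinely span $\Pi$, so they lie in no common proper face. By (1), $g(U_0)\ge\lceil(2k-1)/2\rceil=k$. Since $g(U)=k$, the lemma follows. ∎

The next construction uses Kleetopes of cyclic polytopes (see [G]). The case $v=n+1$ is dual to the truncated simplices used in [LNT].

**Lemma 11.** *Let $n\ge3$ and $m\ge k+v_n(k)$. Then $m$ is realizable in dimension $n$ in each of these cases:*

*(a) $m\le k+v_n(k+1)$;*

*(b) $k\ge n+1$ and $m\le2k$.*

*Proof.* Put $v=v_n(k)$. Take a simplicial $n$-polytope $R$ with vertices $p_1,\dots,p_v$ and $f_n(v)\ge k$ facets. Place the origin at a generic interior point, so that any $n$ vertices are linearly independent.

Let $U_1$ consist of these vertices and one relative interior point from each of $k$ distinct facets. Push the latter $k$ points slightly outward along their rays. The convex hull then has $v+k$ vertices. No two of the new vertices lie in a common proper face, because their midpoint is interior to $R$. By (1), $g(U_1)\ge k$.

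(a) Extend $U_1$ to any normal system with $m$ vectors. If it had $g\ge k+1$, Proposition 6 would give $m\ge k+1+v_n(k+1)$.

(b) Here $v\le k$ by (2). Every vertex of $R$ lies in at least $n$ facets, and every facet has $n$ vertices. By Hall's theorem there are distinct facets $F_1,\dots,F_v$ with $p_i\in F_i$. Choose points $p_{v+1},\dots,p_k$ in the relative interiors of $k-v$ further facets, so that any $n$ of $p_1,\dots,p_k$ are linearly independent.

For each $i\le k$, choose $p_i'$ very close to $p_i$ and off its ray, with $p_i'\in\operatorname{relint}F_i$ when $i\le v$. The system $U_2=\{p_i,p_i':i\le k\}$ has $2k$ vectors. It contains $\{p_1,\dots,p_k,p_1',\dots,p_v'\}$, which is a system of the form $U_1$. It remains to prove $g(U_2)\le k$.

The convex hull of at most $n-1$ of the vectors $p_j$, $j\ne i$, is a compact set disjoint from the line $\mathbb Rp_i$. Hence, when all the pairs are close enough,

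$(*)$ the segment $[p_i,p_i']$ meets no cone spanned by $n-1$ vectors of $U_2\setminus\{p_i,p_i'\}$.

Let $Q$ be a simplicial polytope as in (1) for $U_2$, and label its vertices by the corresponding vectors. The cones over the facets containing the vertex $p_i$ form a closed neighbourhood of the vector $p_i$. Its boundary consists of cones spanned by $n-1$ neighbours of that vertex.

If $p_i'$ were not a neighbour, it would lie outside this neighbourhood. The segment $[p_i,p_i']$ would then cross the boundary, contrary to $(*)$. So the $k$ pairs are edges of $Q$, and $\rho(Q)\le k$. ∎

**Proof of Theorem 1.** Necessity follows from Theorem 2(a), Lemma 5, (1) and Proposition 6. By Lemma 5, it remains to show that every $m\in[k+v_n(k),kn]$ is realizable. We use induction on $n$.

Let $n=3$. For $k=3$ the interval is $[7,9]$, which Lemma 10 covers. For $k\ge4$, combine Lemma 10 with Lemma 11(b).

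Let $n\ge4$. We apply Lemma 4(4) in two ways.

* Take the direct sum of an $(n-1)$-dimensional example with $\{1,-1\}\subset\mathbb R$. This realizes every $m$ with $k+v_{n-1}(k)+2\le m\le k(n-1)+2$.
* Take an $(n-2)$-dimensional example with $k(n-2)$ vectors from Theorem 2(b), and form its direct sum with a planar system of between $3$ and $2k$ vectors. This realizes every $m$ with $k(n-2)+3\le m\le kn$.

Only the values $m\le k+v_{n-1}(k)+1$ remain. We treat them using (2).

* If $k\le n$, then $v_{n-1}(k)+1=n+1=v_n(k+1)$, and Lemma 11(a) applies.
* If $k=n+1$, then $v_{n-1}(k)+1=n+2=v_n(k+1)$, and Lemma 11(a) applies.
* If $k\ge n+2$, then $f_{n-1}(k-1)\ge k$, so $v_{n-1}(k)\le k-1$. Thus $m\le2k$, and Lemma 11(b) applies. ∎

## 6. Hardness of recognition

For $Y\subseteq U$, let $g(U,Y)$ be the maximum of $\sigma_Y(K)$ over all $U$-polytopes $K$. The following lemma is an iterated form of the wedge construction of Klee and Walkup [KW].

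**Lemma 12.** *Let $U\subset\mathbb R^d$ be a normal system and let $Y\subseteq U$. In $\mathbb R^d\times\mathbb R^{U\setminus Y}$ put*
$$U'=\{(y,0):y\in Y\}\cup\{(u,\pm e_u):u\in U\setminus Y\}.$$
*Then $U'$ is a normal system and $g(U')=\max\{2,g(U,Y)\}$.*

*Proof.* Up to a translation in the second factor, the nonempty sets defined by inequalities with normals $U'$ are
$$K'=\{(x,t):\ \langle y,x\rangle\le b_y\ (y\in Y),\quad |t_u|\le b_u-\langle u,x\rangle\ (u\in U\setminus Y)\}.$$
They are bounded, so $U'$ is a normal system. The set $K'$ projects onto the $U$-polytope $K$ with right-hand sides $b$, and every $U$-polytope arises in this way. Hence $\sigma_{U'}(K')\ge\sigma_Y(K)$. Also $g(U')\ge2$ by Lemma 4(2).

Conversely, let $x_1,\dots,x_j\in K$ attain all $h_K(y)$, $y\in Y$, where $j\ge2$ and repetitions are allowed. Lift $x_1$ to $K'$ with every $t_u$ maximal, lift $x_2$ with every $t_u$ minimal, and lift the others with $t=0$. The lifted points attain all support values in directions $U'$. ∎

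**Proof of Theorem 3.** In both reductions below, the vectors of $U'$ have entries $0,\pm1$, at most three of them nonzero. Distinct vectors of this kind make an angle with cosine at most $2/\sqrt6$. So the inequalities $\langle u',x\rangle\le|u'|$ remain facet-defining when their right-hand sides are rounded to one decimal place. This gives, in polynomial time, a rational polytope $C$ with $\gamma(C)=\max\{2,g(U,Y)\}$. It therefore suffices to prove hardness of deciding $g(U,Y)\le k$.

*NP-hardness for $k\ge3$.* For a graph $\Gamma$ on $\{1,\dots,d\}$, put
$$U=\{\pm e_i\}\cup\{e_i+e_j:ij\in E(\Gamma)\},\qquad Y=\{e_1,\dots,e_d\}.$$
We claim that $g(U,Y)$ equals the chromatic number $\chi(\Gamma)$.

For a point of $\{x\in[0,1]^d:x_i+x_j\le1\text{ for }ij\in E(\Gamma)\}$, the coordinates equal to $1$ form an independent set. Hence $g(U,Y)\ge\chi(\Gamma)$.

Conversely, let $K$ be any $U$-polytope and let $I$ be an independent set. Put $x_i=h_K(e_i)$ for $i\in I$, and $x_i=-h_K(-e_i)$ otherwise. Since $h_K(e_i)-h_K(-e_j)\le h_K(e_i+e_j)$, this point lies in $K$. Using one such point for each colour class gives $\sigma_Y(K)\le\chi(\Gamma)$. This proves the claim, and $k$-colourability is NP-complete for every $k\ge3$ [GJ].

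*coNP-hardness for $k\ge2$.* Given a digraph with four distinct vertices $p_0,p_1,q_0,q_1$, it is NP-complete to decide whether there are vertex-disjoint directed paths $p_0\to q_1$ and $p_1\to q_0$ [FHW]. We may assume that some path $p_0\to q_1$ exists.

Add new vertices $p_i,q_i$ for $2\le i\le k$. Add the following arcs, omitting loops and duplicates:

* the *special* arcs $(p_i,q_i)$ for $0\le i\le k$;
* the *cross* arcs $(p_i,q_j)$ for $i\ne j$ with $\max\{i,j\}\ge2$;
* all arcs into $p_0$ and all arcs out of $q_1$.

The new digraph is strongly connected, and the answer to the path problem is unchanged. Indeed, the two disjoint paths can use no arc into $p_0$ or out of $q_1$, hence no new vertex. They also cannot use $(p_0,q_0)$ or $(p_1,q_1)$.

Work with real functions $x$ on the vertices modulo constants, normalized to vanish at one fixed vertex. Let $U$ consist of the functionals $x_w-x_v$ for the arcs $(v,w)$. It is a normal system by strong connectivity. Let $Y$ correspond to the $k+1$ special arcs. We show that $g(U,Y)=k+1$ exactly when the disjoint paths exist.

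Suppose they exist. Give length $b_{vw}=0$ to their arcs and to the cross arcs, and length $1$ to all other arcs. Let $K=\{x:x_w-x_v\le b_{vw}\text{ for all arcs}\}$. No path of length zero leads from $p_i$ to $q_i$, so the distance function from $p_i$ shows that $\max_K(x_{q_i}-x_{p_i})=1$. For $i\ne j$ and $x\in K$,
$$(x_{q_i}-x_{p_i})+(x_{q_j}-x_{p_j})=(x_{q_j}-x_{p_i})+(x_{q_i}-x_{p_j})\le0.$$
So no point attains two of these maxima, and $\sigma_Y(K)=k+1$.

Suppose the disjoint paths do not exist, and let $K$ be any $U$-polytope. Regard its right-hand sides as arc lengths. There are no negative cycles, because $K\ne\emptyset$. Let $D$ be the shortest-path distance, so that $x_w-x_v\le D(v,w)$ on $K$. Shortest simple paths $p_0\to q_1$ and $p_1\to q_0$ share a vertex $z$. Put
$$A_i(v)=D(p_i,v)-D(p_i,z)\quad(i=0,1),\qquad x_v=\min\{A_0(v),A_1(v)\}.$$
Both $A_i$ satisfy all the arc inequalities, and so does their minimum. Thus $x\in K$.

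For $i=0,1$, the triangle inequality gives $A_{1-i}(q_i)=D(z,q_i)\ge A_i(q_i)$. Therefore
$$x_{q_i}-x_{p_i}\ge A_i(q_i)-A_i(p_i)=D(p_i,q_i).$$
The single point $x$ thus attains the maxima for two special arcs, and $\sigma_Y(K)\le k$. ∎
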